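\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Eb}{\overline E}
\newcommand{\les}{\lesssim}

\begin{document}

\title{Relaxation to flat layers for large smectic-A flows\\ in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the hydrodynamic model of smectic-A liquid crystals of E and Liu in $\R^3$. We prove that every finite energy weak solution converges to the state of flat layers, however large the data. The algebraic rate of convergence is determined by the low frequencies of the data. For localized data with nonzero total layer displacement, the energy is of exact order $t^{-5/2}$.
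\end{abstract}

{\bf Key words:} Smectic-A liquid crystal, weak solution, large data, optimal decay, Fourier splitting

\tableofcontents

\section{Introduction}

The molecules of a smectic-A liquid crystal are arranged in layers, represented by the level sets of a function $\varphi=\varphi(t,x)$, $x=(x_h,z)\in\R^2\times\R$. We write $n=\nabla\varphi$ for the layer normal and $s=\frac12(|n|^2-1)$ for the layer strain. The layers are carried by a velocity field $v$ and slip relative to it by permeation:
\begin{equation}\label{i1}
\partial_t\varphi+v\cdot\nabla\varphi=-\lambda w,\qquad w=\Delta^2\varphi-\Div(sn).
\end{equation}
The balance of momentum reads
\begin{equation}\label{i2}
\partial_tv+\Div(v\otimes v)+\nabla p=\Div S+wn,\qquad \Div v=0,
\end{equation}
with $\DD=\frac12(\nabla v+\nabla v^t)$ and the viscous stress
\begin{equation}\label{i3}
S=\mu_1(n\cdot\DD n)\,n\otimes n+\mu_4\DD+\mu_5(\DD n\otimes n+n\otimes\DD n).
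\end{equation}
Here $\lambda,\mu_4>0$ and $\mu_1,\mu_5\ge0$. The bending and compression moduli have been normalized by rescaling $t$, $x$ and $\varphi$.

This is the model of E \cite{E} at constant density, in the penalized form introduced by Liu \cite{Liu}. For the physics of smectics see \cite{dGP}.

\subsection{Energy balance}

We assume that the layers are flat at infinity and set
\[
\varphi=z+u,\qquad g=\nabla u,\qquad\mbox{so that}\qquad n=e_3+g,\quad s=\partial_zu+\tfrac12|g|^2.
\]
Multiplying \eqref{i1} by $w$ and \eqref{i2} by $v$ gives, formally, $E'+\D=0$, where
\begin{gather*}
E=\frac12\int_{\R^3}\big(|v|^2+s^2+|\Delta u|^2\big)\dd x,\qquad \D=\int_{\R^3}\big(h^2+\lambda w^2\big)\dd x,\\
h^2=\mu_1(n\cdot\DD n)^2+\mu_4|\DD|^2+2\mu_5|\DD n|^2 .
\end{gather*}
The elastic energy is neither convex nor elliptic. At large scales it reduces to
\begin{equation}\label{i4}
\frac12\int_{\R^3}\Big[\big(\partial_zu+\tfrac12|\nabla_hu|^2\big)^2+|\Delta_hu|^2\Big]\dd x,
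\end{equation}
which is invariant under $u\mapsto u(x_h/L,z/L^2)$, cf.\ \cite{GP}. The problem is therefore energy critical at spatial infinity. A distortion of fixed energy can be arbitrarily wide, have arbitrarily small slope, and still be fully nonlinear.

\subsection{Asymptotic flatness}

We ask whether $E(t)\to0$ for \emph{every} weak solution, and at what rate. For the Navier--Stokes equations this is the question of Leray \cite{Le}. It was answered by Masuda \cite{Ma}, and the rates were found by Schonbek \cite{Sch} and Wiegner \cite{Wi}.

For \eqref{i1}--\eqref{i3}, weak solutions in bounded domains were constructed in \cite{Liu,CG}. On the torus, Segatti and Wu \cite{SW} proved that they converge to some equilibrium. Their argument uses compactness of orbits and the \L ojasiewicz--Simon inequality, neither of which is available in $\R^3$. In the whole space, Zhao and Zhou \cite{ZZ} obtained decay for small strong solutions. To our knowledge the case of large data has remained open, even without a rate. We show that $E(t)\to0$ always, and we obtain two-sided bounds
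\[
c\,t^{-\alpha}\le E(t)\le C\,t^{-\alpha}
\]
over Wiegner's range $0<\alpha\le5/2$, with no smallness assumption.

We use a Pohozaev identity to identify limits of the solution, and then Schonbek's Fourier splitting. Dai, Feireisl, Rocca, Schimperna and Schonbek \cite{DFRSS} combined these two tools to treat large solutions of a $Q$-tensor model near the isotropic state. Their proof rests on a maximum principle and on compactness up to translations. Here there is no maximum principle, and the dilations leaving \eqref{i4} invariant must be included. On the time scale $L^2$ attached to these dilations permeation is negligible, so the equilibrium equation has to be recovered from the momentum balance.

Section \ref{p} fixes the class of weak solutions, and Section \ref{m} contains the statements. In Section \ref{d} we show that the slope $g$ tends to zero in the critical space $L^4$. Section \ref{v} deduces the decay of the energy and its rate. Localized data and other examples are treated in Section \ref{x}.

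\section{Preliminaries and weak solutions}\label{p}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{p,r}$ for the norm of $L^p(\R_z;L^r(\R^2_{x_h}))$. The Fourier variable is $k=(k_h,k_3)$. The parts of $F$ with frequencies $|k|\le R$ and $|k|>R$ are $F_{\le R}$ and $F_{>R}$, and $\Pi$ is the Helmholtz projection. Implicit constants may depend on the coefficients and on an upper bound for the energy.

\subsection{The energy space}

The Sobolev inequalities in one and two dimensions and Minkowski's inequality give
\begin{equation}\label{sob}
\|F\|_{p,r}\les\big\||k_3|^{\frac12-\frac1p}|k_h|^{1-\frac2r}\widehat F\big\|,\qquad 2\le p,r<\infty .
\end{equation}
For $\kappa\ge0$ put $\nabla_\kappa=(\nabla_h,\kappa\partial_z)$ and $\Delta_\kappa=\Delta_h+\kappa^2\partial_z^2$. Let $X_\kappa$ be the completion of $C_c^\infty$ in the norm $(\|\partial_zf\|^2+\|\Delta_\kappa f\|^2)^{1/2}$. By \eqref{sob} and H\"older's inequality,
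\begin{equation}\label{L4}
\|\nabla_\kappa f\|_4\les\|\partial_zf\|^{1/4}\|\Delta_\kappa f\|^{3/4}\quad\mbox{uniformly in }\kappa .
\end{equation}
Thus an element of $X_\kappa$ is an $H^1_{\rm loc}$ function modulo constants, and it is determined by $\nabla_\kappa f$. The functional
\[
J_\kappa(f)=\tfrac12\|s_\kappa(f)\|^2+\tfrac12\|\Delta_\kappa f\|^2,\qquad s_\kappa(f)=\partial_zf+\tfrac12|\nabla_\kappa f|^2,
\]
is a continuous quartic polynomial on $X_\kappa$, with derivative
\begin{equation}\label{dJ}
J_\kappa'(f)\zeta=\int\Delta_\kappa f\,\Delta_\kappa\zeta+s_\kappa(f)\big(\partial_z\zeta+\nabla_\kappa f\cdot\nabla_\kappa\zeta\big).
\end{equation}
The elastic energy is $J_1$, and \eqref{i4} is $J_0$. For $u\in X:=X_1$ we set
\[
A=\Delta^2-\partial_z^2,\qquad a(k)=|k|^4+k_3^2,\qquad q=A^{1/2}u,\qquad U=(v,q).
\]
Then $\|q\|=\|u\|_X$. From \eqref{L4} we get $\|\partial_zu\|\le2\|s\|+C\|\Delta u\|^3$. Hence, when the energy is bounded,
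\begin{equation}\label{coer}
\|U\|^2\les E\les\|U\|^2 .
\end{equation}

\begin{Lemma}\label{Lg}
Let $M=\|q\|$, $d=\|\nabla q\|$ and $\delta=\|g\|_4$. Then
\begin{gather*}
\delta+\|g\|_6+\|g\|_{\infty,2}+\|sn\|\les M,\\
\|g\|_{\infty,4}\les(\delta M)^{1/4}d^{1/2},\qquad \|sg\|\les\delta^{1/4}M^{3/4}d .
\end{gather*}
\end{Lemma}

\begin{proof}
By density we may take $u\in C_c^\infty$. The bounds for $\delta$ and $\|g\|_6$ are \eqref{L4} and Sobolev's inequality. They imply $\|s\|+\|s\|_3\les M$, whence $\|sn\|\les M$. To bound $\|g\|_{\infty,2}$, integrate in $z$ the identities
\[
\partial_z\!\int|\nabla_hu|^2\dd x_h=-2\int\Delta_hu\,\partial_zu\dd x_h,\qquad
\partial_z\!\int|\partial_zu|^2\dd x_h=2\int\partial_z^2u\,\partial_zu\dd x_h .
\]
Since $|k_3|\le\sqrt a$ and $|k|^2\le\sqrt a$, inequality \eqref{sob} yields
\[
\|g\|_8^2+\|\partial_zu\|_{2,4}^2\les\big\||k|^{1/2}\widehat q\big\|^2\le Md,\qquad
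\|g\|_{4,8}^2\les\big\||k|^{1/4}\widehat q\big\|^2\le M^{3/2}d^{1/2}.
\]
In particular $\|s\|_{2,4}\les(Md)^{1/2}$. Finally,
\[
\|g\|_{\infty,4}^4\le4\|g\|_6^3\|\partial_zg\|\le4\|g\|_4\|g\|_8^2\,d\les\delta Md^2,
\]
and $\|sg\|\le\|s\|_{2,4}\|g\|_{\infty,4}$.
\end{proof}

\subsection{Weak solutions and the energy inequality}

Let $S_0$ be the stress \eqref{i3} with $n$ replaced by $e_3$. Pointwise,
\begin{equation}\label{S}
|S|\les h(1+|g|^2),\qquad |S-S_0|\les h(|g|+|g|^2).
\end{equation}
We call $(v,u)$ a \emph{finite energy weak solution} if the following hold.
\begin{itemize}
\item[(a)] $(v,u)\in C_{\rm weak}([0,\infty);L^2_\sigma\times X)$, and $\nabla v,\nabla^3u\in L^2((0,T)\times\R^3)$ for all $T$.
\item[(b)] The gradient of \eqref{i1} holds in distributions, and \eqref{i2} holds against solenoidal test functions.
\item[(c)] For a.a.\ $\tau\ge0$, including $\tau=0$, and all $t\ge\tau$,
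\begin{equation}\label{EI}
E(t)+\int_\tau^t\D\le E(\tau).
\end{equation}
\end{itemize}
Put $\Eb(t)=\sup_{\tau\ge t}E(\tau)$. This function is nonincreasing, and \eqref{EI} gives
\begin{equation}\label{Eb}
\Eb=E\ \mbox{ a.e.},\qquad \int_t^\infty\D\le\Eb(t)\ \mbox{ for all }t\ge0.
\end{equation}

The next statement, proved by Leray's method, shows that the class is not empty. It is not used elsewhere.

\begin{Proposition}
A finite energy weak solution exists for all $(v_0,u_0)\in L^2_\sigma\times X$.
\end{Proposition}

\begin{proof}
For $\varepsilon,m>0$ solve, with truncated data,
\[
\partial_tu=-(v\cdot n+\lambda w)_{\le m},\qquad
\partial_tv=\varepsilon\Delta^3v+\Pi\big(\Div(S-v\otimes v)+w_{\le m}n\big)_{\le m}.
\]
This is a polynomial ODE in the subspace of $L^2_\sigma\times X$ with frequencies $|k|\le m$. The energy balance holds with $w_{\le m}$ in place of $w$ and the extra dissipation $\varepsilon\|\nabla^3v\|^2$. Moreover,
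\[
-\int w_{\le m}\Delta u=\|\nabla^3u\|^2+\int\big(|(\nabla^2u)n|^2+s|\nabla^2u|^2\big)\ge\|\nabla^3u\|^2-\tfrac12\|\Delta u\|^2
\]
bounds $\nabla^3u$ in $L^2(0,T;L^2)$. By the Aubin--Lions lemma, $v$ and $\nabla^2u$ are precompact in $L^2_{\rm loc}$, and $g$ in $L^4_{\rm loc}$, in space-time. Letting $m\to\infty$ and then $\varepsilon\to0$ along subsequences gives (a) and (b).

To obtain (c), consider the limit $m\to\infty$ at fixed $\varepsilon$. It satisfies $v\in L^2(0,T;H^3)$, $\partial_tv\in L^2(0,T;H^{-3})$ and $\partial_tu,\Delta^2u\in L^2(0,T;L^2)$. We may thus test the equations by $\theta w$ and $\theta v$, where $\theta$ is a standard cutoff at radius $r\ge1$. The pressure solves
\[
\Delta p=\Div\Div(S-v\otimes v)+\partial_z\Div(\nabla\Delta u-sn)+\Div(wg),
\]
so it is bounded in $L^2(0,T;L^{6/5}+L^2+L^{12/5})$. The terms with derivatives of $\theta$ are bounded by
\[
C\int\Big[|\nabla\theta||v|\big(|v|^2+|S|+|p|\big)+r^{-1}|\partial_tu|\big(|\nabla\Delta u|+|\Delta u|+|sn|\big)\Big]+Cr^{-1}\varepsilon\|v\|_{H^3}^2 .
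\]
The integral of this over $(0,T)$ is $O(r^{-3/4})$ uniformly in $\varepsilon$. Hence \eqref{EI} holds with the weight $\theta$ and an error $O(r^{-3/4})$. As $\varepsilon\to0$, its right side converges for $\tau=0$ and for a.a.\ $\tau$, and its left side is weakly lower semicontinuous. Now let $r\to\infty$.
\end{proof}

\section{Main results}\label{m}

In the following statements the constants may depend on the solution.

\begin{Theorem}\label{T1}
Let $(v,u)$ be a finite energy weak solution of \eqref{i1}--\eqref{i3} with data $(v_0,u_0)\in L^2_\sigma\times X$. Then
\begin{equation}\label{m1}
E(t)\to0\quad\mbox{and}\quad\|\nabla\varphi(t)-e_3\|_\infty\to0\qquad\mbox{as }t\to\infty .
\end{equation}
Suppose further that, for some $0<\alpha\le5/2$,
\begin{equation}\label{m2}
\int_{|k|\le R}\big(|\widehat v_0|^2+a|\widehat u_0|^2\big)\dd k\le CR^{2\alpha}\qquad\mbox{for all }0<R\le1 .
\end{equation}
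Then
\begin{equation}\label{m3}
E(t)\le C(1+t)^{-\alpha}\qquad\mbox{for all }t\ge0 .
\end{equation}
If $\alpha<5/2$ and the integral in \eqref{m2} is also at least $cR^{2\alpha}$ for small $R$, then $E(t)\ge c't^{-\alpha}$ for all large $t$, with $c'>0$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $(1+|x|)v_0\in L^1$, $v_0\in L^2_\sigma$ and $u_0\in L^1\cap H^2$, with $\int u_0\dd x\ne0$. Then every finite energy weak solution satisfies
\[
c\,t^{-5/2}\le E(t)\le C\,t^{-5/2}\qquad\mbox{for all large }t,\mbox{ with }c>0 .
\]
\end{Theorem}

\begin{Remark}
By \eqref{m1}, all defects, in the sense of zeros of $\nabla\varphi$, disappear in finite time. From then on every layer is a graph over the horizontal plane. Conditions like \eqref{m2} are the usual way to characterize algebraic decay, cf.\ \cite{BS}.
\end{Remark}

\section{Decay of the slope of the layers}\label{d}

\subsection{A Liouville theorem}

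The next lemma is Derrick's scaling argument \cite{De}. Localizing the Pohozaev multiplier produces terms that the energy does not control. We show instead that the dilations of a critical point form a Lipschitz curve.

\begin{Lemma}\label{Liou}
Let $\kappa\ge0$. The only critical point of $J_\kappa$ in $X_\kappa$ is $0$.
\end{Lemma}

\begin{proof}
We drop the index $\kappa$ from $\nabla$, $\Delta$, $s$ and $J$. Let $J'(u)=0$, and put $u_r(x)=ru(x/r)$ for $\frac12\le r\le2$. A change of variables gives
\begin{equation}\label{dil}
J(u_r)=\frac{r^3}2\|s(u)\|^2+\frac r2\|\Delta u\|^2,\qquad J'(u_r)\zeta=(1-r^2)\int\Delta u_r\,\Delta\zeta .
\end{equation}
Set $f=u_r-u$, $\bar g=\frac12\nabla(u_r+u)$ and $\bar s=\frac12(s(u_r)+s(u))$. Then $s(u_r)-s(u)=\partial_zf+\bar g\cdot\nabla f$, and \eqref{dJ} gives
\[
\big(J'(u_r)-J'(u)\big)f=\|\Delta f\|^2+\|\partial_zf+\bar g\cdot\nabla f\|^2+\int\bar s\,|\nabla f|^2 .
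\]
With \eqref{dil} this implies
\[
\|f\|_{X_\kappa}^2\le C|r-1|\,\|f\|_{X_\kappa}+C\int V_r|\nabla f|^2,\qquad V_r=|\bar s|+|\bar g|^2 .
\]
The family $(V_r)$ is compact in $L^2$. So for each $\varepsilon>0$ there are a constant $K$ and a ball $B$, independent of $r$, such that $V_r\le V_r'+K1_B$ with $\|V_r'\|\le\varepsilon$. By \eqref{L4}, the contribution of $V_r'$ is absorbed if $\varepsilon$ is small.

Fix a representative $u\in H^1_{\rm loc}$. On a larger ball $B'$ we have $\|f\|_{L^2(B')}\le C|r-1|$. Integration by parts with a cutoff gives
\[
\int_B|\nabla f|^2\le C\|f\|_{L^2(B')}\big(\|\Delta f\|+\|f\|_{L^2(B')}\big).
\]
Altogether, $\|u_r-u\|_{X_\kappa}\le C|r-1|$. Since $J$ is smooth and $J'(u)=0$, it follows that $J(u_r)-J(u)=O(|r-1|^2)$. By \eqref{dil},
\[
3\|s(u)\|^2+\|\Delta u\|^2=0 .
\]
Then $\nabla u=0$ by \eqref{L4}, so $u=0$.
\end{proof}

\subsection{Asymptotic smallness of $\nabla u$}

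Fix a Schwartz function $\chi$ with $\widehat\chi$ constant near $0$ and $\int\chi=1$. For any function $\zeta$ write $\zeta_L(x)=L^{-4}\zeta(x_h/L,z/L^2)$. We need an anisotropic form of the refined Sobolev inequality of \cite{GMO}:
\begin{equation}\label{ref}
\|g\|_4^2\les\mathcal B\,\|q\|,\qquad \mathcal B:=\sup_{L>0}L\|\chi_L*g\|_\infty .
\end{equation}
To prove it, put $\rho(k)^2=|k_3|+|k_h|^2$ and note that $\rho^2|k|^2\les a$. Given $\ell>0$, take $L=2\mathcal B/\ell$. Then $|\chi_L*g|\le\ell/2$, so
\[
|\{|g|>\ell\}|\le4\ell^{-2}\|g-\chi_L*g\|^2\les\ell^{-2}\int_{\rho\ge c\ell/\mathcal B}|\widehat g|^2\dd k .
\]
Multiplying by $4\ell^3$ and integrating in $\ell$ gives $\|g\|_4^4\les\mathcal B^2\|\rho\widehat g\|^2\les\mathcal B^2\|q\|^2$.

\begin{Proposition}\label{small}
Every finite energy weak solution satisfies $\|g(t)\|_4\to0$ as $t\to\infty$.
\end{Proposition}

\begin{proof}
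Suppose not. By \eqref{ref} there are $t_j\to\infty$, $x_j$ and $L_j$ with
\begin{equation}\label{conc}
L_j\big|(\chi_{L_j}*g(t_j))(x_j)\big|\ge c_0>0 .
\end{equation}
Since $L\|\chi_L*g\|_\infty\les L^{1/3}\|g\|_6$, the $L_j$ are bounded below. We may assume that $\kappa_j:=1/L_j\to\kappa\in[0,\infty)$. We write $L=L_j$, translate $x_j$ to the origin, and define
\[
u_j(\tau,y)=u(t_j+L^2\tau,Ly_h,L^2y_3),\qquad0\le\tau\le1 .
\]
Then
\[
\nabla_{\kappa_j}u_j=Lg,\qquad s_{\kappa_j}(u_j)=L^2s,\qquad\|u_j\|_{X_{\kappa_j}}=\|u\|_X .
\]
The time window extends forward from $t_j$. So, whatever the size of $L$,
\begin{equation}\label{win}
L^{-1}\int_{t_j}^{t_j+L^2}\D^{1/2}\dd t\le\Big(\int_{t_j}^\infty\D\dd t\Big)^{1/2}\to0 .
\end{equation}

\emph{Step 1: the limit does not depend on $\tau$.}
We have $\partial_tg=-\nabla v_3-\nabla(v\cdot g+\lambda w)$. For $\zeta\in C_c^\infty$ this gives
\[
\Big|\frac{\dd}{\dd t}L\int g\,\zeta_L\dd x\Big|\le C_\zeta\big(L^{-1}\|\nabla v\|+L^{-5/3}\|v\|_6\|g\|_4+L^{-2}\|w\|\big)\le C_\zeta L^{-1}\D^{1/2}.
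\]
Note that $L\int g\,\zeta_L\dd x=\int\zeta\,\nabla_{\kappa_j}u_j\dd y$. Along a subsequence, $u_j(0)$ converges weakly in $X_\kappa$ to some $\bar u$. By \eqref{win}, $u_j(\tau)$ has the same weak limit for every $\tau$.

The functions $\nabla_{\kappa_j}u_j(\tau)$ are bounded in $L^4$, and their Fourier transforms are bounded in $L^2(\rho^2\dd k)$. Hence they converge to $\nabla_\kappa\bar u$ weakly in $L^4$ and strongly in $L^2_{\rm loc}$. Consequently $s_{\kappa_j}(u_j(\tau))\rightharpoonup s_\kappa(\bar u)$ in $L^2$. By \eqref{dJ},
\begin{equation}\label{conv}
J_{\kappa_j}'(u_j(\tau))\zeta\to J_\kappa'(\bar u)\zeta\qquad\mbox{boundedly in }\tau,\mbox{ for all }\zeta\in C_c^\infty .
\end{equation}

\emph{Step 2: the limit is a critical point.}
Let $\xi\in C_c^\infty(\R^3;\R^2)$ and put
\[
\Xi(x)=L^{-1}\xi(x_h/L,z/L^2),\qquad\Phi=(-\partial_z\Xi,\Div_h\Xi).
\]
The field $\Phi$ is solenoidal, and $\Phi_3=L^{-2}(\Div_h\xi)(y)$. With constants depending on $\xi$,
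\[
\Big|\int v\cdot\Phi\Big|\les L\|\nabla v\|,\qquad\|\Phi\|_4\les L^{-1},\qquad\|\nabla\Phi\|_r\les L^{-3+4/r}.
\]
Test \eqref{i2} by $\theta(\tau)\Phi$, where $\theta\in C_c^\infty(0,1)$ and $\tau=(t-t_j)/L^2$:
\[
\iint\theta\,w\Phi_3=\iint\Big(-L^{-2}\theta'\,v\cdot\Phi+\theta\,(S-v\otimes v):\nabla\Phi-\theta\,w\,g\cdot\Phi\Big).
\]
The left side equals $\int_0^1\theta\,J_{\kappa_j}'(u_j(\tau))(\Div_h\xi)\dd\tau$. By \eqref{S}, the space integral on the right is bounded by a constant times
\[
L^{-1}\|\nabla v\|+\|h\|\big(L^{-1}+L^{-3}\|g\|_4^2\big)+L^{-5/3}\|v\|\|v\|_6+L^{-1}\|w\|\|g\|_4\les L^{-1}\D^{1/2}.
\]
Thus \eqref{win} and \eqref{conv} give $J_\kappa'(\bar u)(\Div_h\xi)=0$. The functions $\Div_h\xi$ are dense in $X_\kappa$, because any $f$ orthogonal to all of them has $k_h\widehat f=0$ a.e. So $J_\kappa'(\bar u)=0$.

By Lemma \ref{Liou}, $\bar u=0$. Hence $\int\chi(-y)\nabla_{\kappa_j}u_j(0,y)\dd y\to0$, which contradicts \eqref{conc}.
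\end{proof}

\section{Decay of the energy by Fourier splitting}\label{v}

\subsection{The system in Fourier variables}

We have $w=Au-N$, where $N=H+\Div(sg)$ and
\begin{equation}\label{H}
H=g\cdot\partial_zg=\tfrac12\partial_z|g|^2=\Div(g\,\partial_zu)-\partial_zu\,\Delta u .
\end{equation}
Therefore $\partial_tU=\mathcal LU+G$, with
\begin{align*}
\mathcal LU&=\Big(\Pi\big(\Div S_0+e_3A^{1/2}q\big),\ -A^{1/2}v_3-\lambda Aq\Big),\\
G&=\Big(\Pi\big(-Ne_3+wg+\Div(S-S_0-v\otimes v)\big),\ A^{1/2}(\lambda N-v\cdot g)\Big).
\end{align*}
We use Duhamel's formula only for $|k|\le1$, where $a\le2|k|^2$.

On horizontal frequencies, permeation damps $q$ only at the rate $|k|^4$. The coupling with the fluid restores the rate $|k|^2$. We show this with a cross term as in \cite{SK}.

\begin{Lemma}\label{lin}
For $0<|k|\le1$, $t\ge0$ and $W\in k^\perp\times\mathbb C$,
\[
e^{-C|k|^2t}|W|\le|e^{t\mathcal L(k)}W|\le Ce^{-c|k|^2t}|W| .
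\]
\end{Lemma}

\begin{proof}
Omitting hats, the linear system is
\[
v'=-\mathcal Mv+bq,\qquad q'=-b\cdot v-\lambda aq .
\]
Here $\mathcal M$ is symmetric with $c|k|^2\le\mathcal M\le C|k|^2$ on $k^\perp$, and $b=\sqrt a\,\Pi(k)e_3$ satisfies $|b|^2\ge|k|^2|k_h|^2$. The identity
\[
\tfrac12\big(|v|^2+|q|^2\big)'=-\mathcal Mv\cdot\bar v-\lambda a|q|^2
\]
gives the lower bound.

Let $\gamma=|k|^2/(|b|^2+|k|^4)$. Then $\gamma|b|\le\frac12$, $\gamma|k|^4\le|k|^2$ and $\frac12|k_h|^2\le\gamma|b|^2\le|k|^2$. Hence
\[
\gamma\operatorname{Re}(\bar q\,b\cdot v)'\ge\gamma|b|^2\big(|q|^2-|v|^2\big)-C\gamma|b||k|^2|q||v|\ge\tfrac14|k_h|^2|q|^2-C|k|^2|v|^2 .
\]
Since $a\ge k_3^2$, for small $\varepsilon>0$ the quantity $Y=|v|^2+|q|^2-\varepsilon\gamma\operatorname{Re}(\bar q\,b\cdot v)$ is comparable to $|v|^2+|q|^2$ and satisfies $Y'\le-c|k|^2Y$.
\end{proof}

Put $\Lambda^2=\|\nabla q\|^2+\D$. By (a) and (c) this is locally integrable in time, and $\|\nabla U\|\les\Lambda$. Split $G=G'+G''$, where $G''$ consists of the terms containing $H$ or $wg$. As before, $\delta=\|g\|_4$.

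\begin{Lemma}\label{non}
For a.a.\ $t$ and all $0<R\le1$,
\begin{gather}
\|G'_{\le1}\|_{\dot H^{-1}}\les\delta^{1/4}E^{3/8}\Lambda+E^{1/2}\D^{1/2},\qquad
\|G''_{\le1}\|_{\dot H^{-1/2}}\les\delta^{1/4}\Lambda^{3/2},\label{crit}\\
\|\nabla q_{>1}\|\les\D^{1/2}+\delta^{1/4}\Lambda,\label{high}
\end{gather}
and
\begin{align}
\|G_{\le R}\|&\les R\,E^{1/2}\Lambda,\label{GA}\\
\|G_{\le R}\|&\les R^{3/2}(E+\D),\label{GB}\\
\|G_{\le R}\|&\les R^{5/2}\big(E+\D+\|g\|^2\big).\label{GC}
\end{align}
\end{Lemma}

\begin{proof}
Every term of $G'$ carries a Fourier multiplier of size $O(|k|)$ on $|k|\le1$. By \eqref{S} and Bernstein's inequality,
\[
\|G'_{\le1}\|_{\dot H^{-1}}\les\|sg\|+\|v\cdot g\|+\|v\otimes v\|_{3/2}+\|hg\|_{4/3}+\|h|g|^2\|_1 .
\]
We have $\|v\cdot g\|\le\|v\|_{2,4}\|g\|_{\infty,4}$ and $\|v\|_{2,4}^2\les\|v\|\|\nabla v\|$. Lemma \ref{Lg} then gives the first bound in \eqref{crit}. By duality from \eqref{sob}, $\|F\|_{\dot H^{-1/2}}\les\|F\|_{2,4/3}$. The second bound thus follows from
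\[
\|H\|_{2,4/3}+\|wg\|_{2,4/3}\le\|g\|_{\infty,4}\big(\|\partial_zg\|+\|w\|\big).
\]
For \eqref{high}, write $q=A^{-1/2}(w+N)$ and use $|k|a^{-1/2}\le|k|^{-1}$. This gives
\[
\|\nabla q_{>1}\|\les\|w\|+\|H\|_{4/3}+\|sg\|,
\]
and $\|H\|_{4/3}\le\delta\|\nabla q\|$.

For the last three estimates we use
\[
\|F_{\le R}\|\les R\|F\|_{2,1},\qquad\|F_{\le R}\|\les R^{3/2}\|F\|_1,\qquad\|g\|_{\infty,2}\les E^{1/2}.
\]
Estimate \eqref{GA} follows from \eqref{crit}, $\delta\les E^{1/2}$ and $\|H\|_{2,1}+\|wg\|_{2,1}\les E^{1/2}\Lambda$.

Next, a direct computation gives $wg=\Div\mathbb T+\frac12\nabla(s^2+|\Delta u|^2)$, where
\[
\mathbb T_{ij}=-sg_in_j-2\Delta u\,\partial_jg_i+\partial_j(g_i\Delta u).
\]
The gradient is removed by $\Pi$. The product of $g$ with any of $\partial_zu$, $s$, $\Delta u$, $v$, $h$ is $O(E+\D)$ in the norm $\|\cdot\|_{2,1}$. The products
\[
\partial_zu\,\Delta u,\qquad\Delta u\,\nabla g,\qquad sg\otimes g,\qquad v\otimes v,\qquad h|g|^2
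\]
are $O(E+\D)$ in $L^1$. With the last form of $H$ in \eqref{H}, each of these products except $\partial_zu\,\Delta u$ enters $G$ with a multiplier $O(|k|)$. This proves \eqref{GB}. With the form $H=\frac12\partial_z|g|^2$, every term of $G$ is a multiplier $O(|k|)$ applied to a function of $L^1$ norm $O(E+\D+\|g\|^2)$. This proves \eqref{GC}.
\end{proof}

\subsection{First decay estimate}

The inequality \eqref{EI} does not control $\|\nabla q\|$. We now recover this missing dissipation.

\begin{Lemma}\label{diss}
There is $T_*$ such that $\int_T^\infty\Lambda^2\dd t\les\Eb(T)$ for all $T\ge T_*$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lin} and Young's inequality in time for each $k$, and then Minkowski's inequality. On an interval $(T,t)$, the Duhamel integral
\[
F(\tau)=\int_T^\tau e^{(\tau-\tau')\mathcal L}G_{\le1}(\tau')\dd\tau'
\]
then satisfies
\begin{equation}\label{max}
\|F\|_{L^\infty L^2}+\|\nabla F\|_{L^2L^2}\les\|G'_{\le1}\|_{L^2\dot H^{-1}}+\|G''_{\le1}\|_{L^{4/3}\dot H^{-1/2}} .
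\end{equation}
The free evolution of $U_{\le1}(T)$ is bounded in the same norms by $C\Eb(T)^{1/2}$. Let $Z(t)^2=\int_T^t\Lambda^2$ and $\delta_T=\sup_{t\ge T}\delta(t)$. From \eqref{Eb}, \eqref{crit}, \eqref{high} and \eqref{max},
\[
Z\le C\Eb(T)^{1/2}+C\delta_T^{1/4}\big(Z+Z^{3/2}\big).
\]
The function $Z$ is continuous with $Z(T)=0$, and $\Eb(T)\le E(0)$. By Proposition \ref{small}, $\delta_T\to0$ as $T\to\infty$. A continuity argument gives $Z\le2C\Eb(T)^{1/2}$ when $T$ is large.
\end{proof}

We can now prove \eqref{m1}, by an argument in the spirit of \cite{Ma}. Put $Z_T^2=\int_T^\infty\Lambda^2$. By \eqref{crit} and \eqref{max},
\[
\|U_{\le1}(t)\|\le\|e^{(t-T)\mathcal L}U_{\le1}(T)\|+C\big(Z_T+Z_T^{3/2}\big).
\]
The first term tends to zero as $t\to\infty$, by Lemma \ref{lin} and dominated convergence. The second tends to zero as $T\to\infty$. Hence $\|U_{\le1}(t)\|\to0$. Since $\|U_{>1}\|\les\Lambda\in L^2(0,\infty)$, relations \eqref{coer} and \eqref{Eb} give $\Eb(t)\to0$.

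For the uniform convergence, write
\[
\partial_tg+\lambda\Delta^2g=\nabla\big(\lambda\Div(sn)-v_3-v\cdot g\big).
\]
The operator $\nabla^je^{-\lambda\tau\Delta^2}$ maps $L^r$ to $L^\infty$ with norm $O(\tau^{-j/4-3/(4r)})$. Also,
\[
\|g\|_6+\|sn\|+\|v\|+\|v\cdot g\|_{3/2}\les E^{1/2}.
\]
Duhamel's formula on $(t-1,t)$ therefore gives $\|g(t)\|_\infty\les\Eb(t-1)^{1/2}$. This proves \eqref{m1}.

\subsection{Bootstrapping the rate}

Assume \eqref{m2}. From now on constants may depend on the solution. By Lemma \ref{lin},
\begin{equation}\label{low}
\|U_{\le R}(t)\|\les R^\alpha+I(R,t),\qquad I(R,t):=\int_0^t\|G_{\le R}\|\dd\tau .
\end{equation}
For a.a.\ $\tau\in(t,2t)$ we have
\[
\Eb(2t)\le E(\tau)\les\|U_{\le R}(\tau)\|^2+R^{-2}\Lambda(\tau)^2 .
\]
Average over $\tau$, use Lemma \ref{diss}, and choose $R^2=K/t$ with $K$ large and fixed. For all large $t$ we obtain the splitting inequality
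\begin{equation}\label{split}
\Eb(2t)\le\tfrac1{16}\Eb(t)+C\sup_{\tau\le2t}\|U_{\le R}(\tau)\|^2,\qquad R^2=K/t .
\end{equation}
If the last term is $O(t^{-\beta})$ with $\beta\le5/2$, then iteration gives $\Eb(t)\les t^{-\beta}$, because $2^\beta/16<1/2$.

\medskip
\emph{Step 1: $\Eb(t)\les t^{-\beta}$ whenever $0<\beta\le\alpha$ and $\beta<1$.}
Given $\varepsilon>0$, use \eqref{m1} to choose a large $t_0$ with $\Eb(t_0)\le\varepsilon$. Put $t_j=2^jt_0$ and $m_j=\max_{i\le j}t_i^\beta\Eb(t_i)$. By Lemma \ref{diss},
\begin{equation}\label{dy}
\int_{t_i}^{t_{i+1}}E^{1/2}\Lambda\dd t\les t_i^{1/2}\Eb(t_i)\le(\varepsilon m_j)^{1/2}t_i^{(1-\beta)/2},\qquad i\le j .
\end{equation}
With $R^2=K/t_j$, estimate \eqref{GA} gives
\[
I(R,2t_j)^2\le C(t_0)t_j^{-1}+C\varepsilon m_jt_j^{-\beta},
\]
where the second constant does not depend on $t_0$. By \eqref{low} and \eqref{split},
\[
t_{j+1}^\beta\Eb(t_{j+1})\le\big(\tfrac12+C\varepsilon\big)m_j+C(t_0).
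\]
For small $\varepsilon$ the sequence $m_j$ is bounded. This proves \eqref{m3} when $\alpha<1$.

\medskip
\emph{Step 2: $\alpha\ge1$.}
Step 1 with $\beta=7/8$ and \eqref{GB} give $I(R,2t)\les R^{3/2}t^{1/8}$. Hence $\Eb(t)\les t^{-\min(\alpha,5/4)}$, which settles $\alpha=1$. If $\alpha>1$, then $E$ is integrable in time and \eqref{GB} gives $I(R,\infty)\les R^{3/2}$. Therefore
\begin{equation}\label{P}
\sup_{t\ge0}\|U_{\le R}(t)\|\les R^\beta\qquad\mbox{for all }0<R\le1
\end{equation}
holds with $\beta=\min(\alpha,3/2)$.

\medskip
\emph{Step 3: improving \eqref{P}.}
Suppose that \eqref{P} holds for some $1<\beta\le5/2$. Then $\Eb(t)\les(1+t)^{-\beta}$ by \eqref{split}. Since $|\widehat g|\le|k|^{-1}|\widehat q|$, a dyadic decomposition of the ball of radius $r=(1+t)^{-1/2}$ gives
\begin{equation}\label{g2}
\|g(t)\|^2\les r^{2\beta-2}+r^{-2}E(t)\les(1+t)^{1-\beta}.
\end{equation}
Interpolate between \eqref{GB} and \eqref{GC}, and apply H\"older's inequality and \eqref{Eb}. For $0\le\sigma\le1$ and $t\ge1$ this yields
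\[
\int_t^{2t}\|G_{\le R}\|\dd\tau\les R^{3/2+\sigma}\big(t^{1-\beta}\big)^{1-\sigma}\big(t^{2-\beta}\big)^\sigma=R^{3/2+\sigma}t^{1+\sigma-\beta}.
\]
The interval $(0,1)$ contributes $O(R^{5/2})$. Thus
\begin{equation}\label{Is}
I(R,\infty)\les R^{3/2+\sigma}\qquad\mbox{if }0\le\sigma\le1\mbox{ and }\sigma<\beta-1 .
\end{equation}
By \eqref{low}, \eqref{P} now holds with $\min(\alpha,3/2+\sigma)$ in place of $\beta$. Starting from $\beta=\min(\alpha,3/2)$, take successively $\sigma=2/5$, $4/5$ and $1$, stopping as soon as $\beta=\alpha$. We conclude that \eqref{P} holds with $\beta=\alpha$, and \eqref{m3} follows.

\subsection{Lower bounds}

Let $\alpha<5/2$ and $R=t^{-1/2}$. By Lemma \ref{lin} and the lower bound assumed on the data,
\[
\|U(t)\|\ge cR^\alpha-CI(R,t).
\]
It suffices to check that $I(R,t)=o(R^\alpha)$ as $t\to\infty$.
\begin{itemize}
\item If $\alpha<1$, then \eqref{GA}, \eqref{m3} and the first inequality in \eqref{dy} give $I(R,t)\les R+R^{2\alpha}\log t$.
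\item If $\alpha=1$, then \eqref{GB} and \eqref{m3} give $I(R,t)\les R^{3/2}\log t$.
\item If $1<\alpha<5/2$, use \eqref{Is} with $\beta=\alpha$ and any $\sigma\in[0,1]$ such that $\alpha-\frac32<\sigma<\alpha-1$.
\end{itemize}
In view of \eqref{coer}, Theorem \ref{T1} is proved.

\section{Examples}\label{x}

\subsection{Localized data}

We prove Theorem \ref{T2}. An integrable solenoidal field has mean zero, so $|\widehat v_0|\les|k|$. Also $|\widehat q_0|\les|k|\,\|u_0\|_1$ for $|k|\le1$. Hence \eqref{m2} holds with $\alpha=5/2$. This gives the upper bound, as well as \eqref{P} and \eqref{g2} with $\beta=5/2$.

The nonlinear terms are now as large as the linear ones, so the lower bound needs a separate argument. Since $\widehat u_0$ is continuous, $\widehat u_0(0)\ne0$ and $a\ge k_3^2$, we have
\[
\|(q_0)_{\le R}\|\ge c_0R^{5/2}\qquad\mbox{for small }R .
\]
We claim that this persists. For fixed $T$, the equation for $q$ gives
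\[
\|(q(T)-q_0)_{\le R}\|\les R\int_0^T\big(\|U_{\le R}\|+\|N_{\le R}\|+\|(v\cdot g)_{\le R}\|\big)\dd t .
\]
The first two terms in the integrand are $O(R^{5/2})$. The function $v\cdot g$ is bounded in $L^1$. It has mean zero, because $v\in L^2_\sigma$ and $g$ is a gradient in $L^2$. So $R^{-3/2}\|(v\cdot g)_{\le R}\|$ is bounded and tends to zero with $R$ at each time. By dominated convergence,
\[
\|U_{\le R}(T)\|\ge(c_0-o(1))R^{5/2}\qquad\mbox{as }R\to0,\mbox{ for every fixed }T .
\]
Now take $R=t^{-1/2}$ and apply Duhamel's formula from time $T$. Lemma \ref{lin} and \eqref{GC} give
\[
\|U(t)\|\ge c(c_0-o(1))R^{5/2}-CR^{5/2}\int_T^\infty\big(E+\D+\|g\|^2\big)\dd\tau,
\]
with $c$ and $C$ independent of $T$. The integral converges by \eqref{m3} and \eqref{g2}. Choosing $T$ large, we obtain $\|U(t)\|\ge c't^{-5/4}$ for all large $t$. Theorem \ref{T2} follows.

\subsection{Data with a prescribed rate}

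Let the layers be initially flat, $u_0=0$, and let
\[
\widehat v_0(k)=\nu\,|k|^{\alpha-3/2}\,1_{\{|k|\le1\}}\,\Pi(k)e_3,\qquad0<\alpha<5/2,
\]
with any amplitude $\nu\ne0$. The integral in \eqref{m2} is a positive constant times $R^{2\alpha}$. Hence every weak solution has energy of exact order $t^{-\alpha}$. Together with Theorem \ref{T2}, this shows that every exponent in $(0,5/2]$ occurs. In particular, no algebraic rate in \eqref{m1} is valid for all data of finite energy.

\end{document}
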